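\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Classifying satellites among twisted Lorenz knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the geometric type and the JSJ decomposition of every T-knot obtained by adding full twists to a torus knot, however few twists are added. In particular, we find exactly which of these Lorenz knots split into two hyperbolic pieces. We also determine the geometric type of every T-knot whose torus braids each make at least two full turns, not necessarily a whole number of them. The Lorenz satellite conjecture of de Paiva and Purcell holds for all knots in both families.
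\end{abstract}

\maketitle

\section{Introduction}

The periodic orbits of the Lorenz flow form a family of knots whose topology was first examined by Birman and Williams~\cite{BW}. Birman and Kofman~\cite{BK} gave this family a description by integer parameters. Write $\delta_r=\sigma_1\sigma_2\cdots\sigma_{r-1}$. For $2\le r_1<\dots<r_n$ and $s_i>0$, call $\delta_{r_1}^{s_1}\cdots\delta_{r_n}^{s_n}$ a \emph{T-braid}, and denote its closure by $T((r_1,s_1),\dots,(r_n,s_n))$. The closures with one component, the \emph{T-knots}, are exactly the Lorenz knots.

By Thurston~\cite{Thurston}, a nontrivial knot is a torus knot, a satellite, or hyperbolic, and one would like to read this geometric type from the parameters. A conjecture attributed to Morton predicted that all satellite Lorenz knots are cables. De Paiva and Purcell disproved it by finding infinitely many Lorenz knots whose JSJ decomposition consists of two hyperbolic pieces~\cite[Theorem~1.1]{dPP1}. They proposed the following replacement, whose first half had been asked as a question in~\cite{BK}.

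\begin{conjecture}[{\cite[Conjecture~1.2]{dPP1}}]\label{Conj}
If a Lorenz knot is a satellite, then the companion is a Lorenz knot, and so is the pattern, placed with the zero framing in an unknotted solid torus.
\end{conjecture}

We say a knot \emph{satisfies the conjecture} if this holds for every essential torus in its exterior. The strongest general result is due to Ito~\cite{Ito}: both companion and pattern are closures of positive braids containing a full twist.

The counterexamples in~\cite{dPP1} arise by adding full twists to a torus knot, so they have the form
\begin{equation}\label{Eqn:K}
K=T((a_1,a_1b_1),\dots,(a_n,a_nb_n),(p,q)).
\end{equation}
Much is known about this family. For $n=1$ it consists of twisted torus knots, and Lee found the torus knots among them~\cite{LeeTorus}, and the satellites when $b_1\ge2$~\cite{LeeSat}. For general $n$, de Paiva identified the torus knots apart from one family of cases~\cite{dPTorus}. De Paiva and Purcell decided hyperbolicity when all $b_i$ exceed an ineffective constant depending on the other parameters, and gave effective sufficient conditions under arithmetic hypotheses~\cite{dPP2}. The complete classification is listed as open in~\cite{dPV}. Our main result provides it.

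\begin{theorem}\label{Thm:Main}
Let $1<q<p$ be relatively prime. Let $n\ge 1$, let $1<a_1<\dots<a_n<p$ be different from $q$, and let $b_1,\dots,b_n\ge1$. Let $K$ be the knot~\eqref{Eqn:K}.
\begin{enumerate}
\item $K$ is a torus knot if and only if $n=1$, $(a_1,b_1)=(q-1,1)$ and $p\equiv1 \pmod q$.
\item $K$ is a satellite if and only if either
\begin{enumerate}
\item $a_n>q$, and every $a_i>q$ is a multiple of $q$; or
\item $n=1$, $(a_1,b_1)=(2,1)$, $q=4$ and $p\equiv1\pmod 4$.
\end{enumerate}
\item In all other cases $K$ is hyperbolic.
\end{enumerate}
Moreover, $K$ satisfies Conjecture~\ref{Conj}.
\end{theorem}

The assumptions $1<q<p$ and $a_i\neq q$ are only normalisations. By destabilisation and \cite[Lemmas~2.5 and~2.7]{dPP1}, they can be arranged for any knot~\eqref{Eqn:K}, unless doing so leaves a torus knot with no added twists. The knots in (1) are those of Lee~\cite{LeeTorus}. The knots in (2a) are the satellites of \cite[Theorem~1.3]{dPP1}. Those in (2b) were found by de Paiva~\cite{dPUnexpected}, who conjectured from computer experiments that a single positive full twist produces no further unexpected satellites. What is new is that the list is complete. In particular, the case $n=1$ confirms de Paiva's conjecture for twisting on fewer than $p$ strands.

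We also find all the essential tori, and so sharpen \cite[Theorem~1.1]{dPP1} to a characterisation within this family. In case (2a), let $h\geq 0$ be the number of $a_i$ below $q$, write $a_i=qc_i$ for $i>h$, and put $p'=p+q\sum_{i>h}c_i^2b_i$. Define
\begin{align*}
C&=T((c_{h+1},c_{h+1}b_{h+1}),\dots,(c_{n-1},c_{n-1}b_{n-1}),(c_n,c_nb_n+1)),\\
P&=T((a_1,a_1b_1),\dots,(a_h,a_hb_h),(q,p')).
\end{align*}

\begin{corollary}\label{Cor:TwoPieces}
A knot as in Theorem~\ref{Thm:Main} has at most four JSJ pieces. It has exactly two, both hyperbolic, if and only if \textup{(2a)} holds and neither of the expressions for $C$ and $P$ has one of the forms
\[ T((r,s)),\qquad T((r-1,r-1),(r,rN+1)),\qquad T((2,2),(4,4N+1)). \]
\end{corollary}

Our second theorem drops the requirement that the twists be full. In this setting there are several sufficient conditions for a T-knot to be hyperbolic or a satellite~\cite{dPHyp, dPV, dPP2}. When each torus braid turns at least twice, we obtain a necessary and sufficient one, which involves only the permutation of the braid.

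\begin{theorem}\label{Thm:Partial}
Let $K=T((r_1,s_1),\dots,(r_n,s_n))$ be a knot with $n\ge2$, with $s_i\ge2r_i$ for $i<n$, and with $s_n\ge r_n$. Let $\pi$ be the permutation of its T-braid. Then $K$ is a satellite if and only if $r_n$ has a divisor $k$, with $1<k<r_n$, such that each set $\{1,\dots,r_i\}$ is either a union of orbits of $\pi^k$ or contained in one orbit. Otherwise $K$ is hyperbolic. Moreover, $K$ satisfies Conjecture~\ref{Conj}.
\end{theorem}

Two turns cannot be replaced by one; see Example~\ref{Ex}. We do not settle Conjecture~\ref{Conj} for arbitrary Lorenz knots.

Both proofs start from results of Ito and Kawamuro, which turn essential tori into reducing curves for a braid. For Theorem~\ref{Thm:Main}, we remove the outermost full twists and compare braid indices, an idea taken from de Paiva~\cite{dPHyp} and de Paiva and Purcell~\cite{dPP2}. We dispose of the cases that this leaves by computing linking numbers in a pure power of the braid. For Theorem~\ref{Thm:Partial}, we examine the three-strand subbraids of that power.

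\subsection{Organisation}
Section~\ref{Sec:Tubes} collects the tools. Section~\ref{Sec:Few} treats full twists on fewer than $q$ strands. Section~\ref{Sec:Many} adds the wider twists one at a time, and proves Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:TwoPieces}. Theorem~\ref{Thm:Partial} is proved in Section~\ref{Sec:Partial}.

\section{Positive braids and tubes}\label{Sec:Tubes}

In this section we recall how satellites appear in closed braids, and derive two obstructions to reducibility.

Braid words are read from left to right. Thus $\delta_r$ moves position $1$ to position $r$, and lowers each of the positions $2,\dots,r$ by one. Put $\bar\delta_r=\sigma_{r-1}\cdots\sigma_1$. The full twist on the first $r$ strands is $\Delta_r^2=\delta_r^r=\bar\delta_r^r$. For $q<t$, the braid $\delta_t^q$ carries the first $q$ strands as a band across the other $t-q$, and gives the band one full twist. Following Ito, call $\beta\in B_t$ \emph{fully positive} if $\Delta_t^{-2}\beta$ is a positive braid. A braid used as a pattern stands for its closure in the solid torus, with the zero framing.

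\begin{lemma}[{Compare \cite[Theorem~6.2]{dPP1}}]\label{Lem:Satellite}
Let $J=T((r_1,s_1),\dots,(r_n,s_n))$ be a knot, let $A=\sum r_is_i$, and let $\gamma\in B_d$. The closure of $\gamma\,\delta_{dr_1}^{ds_1}\cdots\delta_{dr_n}^{ds_n}$ is the satellite of $J$ with pattern $\gamma\Delta_d^{2A}$. Hence a satellite knot of $J$ is a T-knot if its pattern is a T-braid with last factor $\delta_d^s$ and $s\geq dA$.
\end{lemma}

\begin{proof}
The braid $\delta_{dr}^d$ is the $d$-strand parallel of $\delta_r$, with one full twist in the moving band. These twists number $\sum s_i$ in all, and the blackboard framing of $J$ adds $\sum(r_i-1)s_i$ more.
\end{proof}

We call $A$ the \emph{area} of the given expression for $J$.

\begin{lemma}[{\cite[Proposition~2.1]{dPP2}}]\label{Lem:Move}
Let $0<q\le r<p$ and $\tau\in B_r$. The braids $\tau\delta_p^q\in B_p$ and $\tau\,\bar\delta_q^{\,p-r}\delta_r^q\in B_r$ have isotopic closures.
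\end{lemma}

In~\cite{dPP2} the extra factor acts on the last $q$ strands. Sliding it along the band of $\delta_r^q$ gives the form above.

\begin{definition}
Let $\beta\in B_t$ have closure a knot $K$, so that its permutation $\pi$ is a $t$-cycle. For $1<d<t$, say $\beta$ \emph{has tubes of size $d$} if, as a mapping class of the punctured disc, it permutes a family of disjoint discs each containing $d$ punctures. We call these discs the \emph{tubes}.
\end{definition}

Such a braid is reducible exactly when it has tubes, as one sees by taking the orbit of an innermost reducing curve. There are $k=t/d$ tubes, permuted cyclically, and the punctures $x$ and $\pi^jx$ share a tube exactly when $k\mid j$. The tubes sweep out a solid torus $V$ in which $K$ has winding number $d$. Shrinking each tube to a point gives the \emph{tubular braid} in $B_k$, whose closure is the core of $V$. If $e$ is the exponent sum of the tubular braid, the pattern of $K$ in $V$ is
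\begin{equation}\label{Eqn:Pattern}
\beta_{\mathrm{int}}\,\Delta_d^{2e},
\end{equation}
where $\beta_{\mathrm{int}}$ is the subbraid of $\beta^k$ on the strands of one tube; see \cite[Sections~2 and~3]{Ito}.

The next theorem gathers the known results that we need.

\begin{theorem}\label{Thm:Known}
Let $\beta\in B_t$, $t\geq2$, be a positive braid whose closure is a knot $K$.
\begin{enumerate}
\item If $\beta$ has tubes, then the tubular braid and $\beta_{\mathrm{int}}$ are conjugate to positive braids. If $\beta$ is fully positive, then so is a conjugate of the tubular braid.
\end{enumerate}
Suppose from now on that $\beta$ is fully positive.
\begin{enumerate}
\setcounter{enumi}{1}
\item The braid index of $K$ is $t$.
\item Every essential torus in the exterior of $K$ is isotopic to $\partial V$ for some family of tubes of $\beta$.
\item $K$ is a torus knot, a satellite, or hyperbolic according as $\beta$ is periodic, reducible, or pseudo-Anosov.
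\end{enumerate}
\end{theorem}

Item (1) rests on work of Benardete, Guti\'errez and Nitecki~\cite{BGN}, by which the tubes can be made round in a positive conjugate of $\beta$; see \cite[Section~4]{Ito}. Item (2) is \cite[Corollary~2.4]{FW}. A fully positive braid closing to a knot has fractional Dehn twist coefficient greater than $1$. This fact and (3) are in \cite[Section~5]{Ito}, and (4) then follows from \cite[Theorem~8.4]{IK}. Recall also that a periodic braid closing to a knot is conjugate to a power of $\delta_t$. Multiplying by $\Delta_t^{\pm2}$ changes neither the tubes nor the Nielsen--Thurston type.

\begin{lemma}\label{Lem:JSJ}
Let $K$ be a knot built from a hyperbolic knot or a nontrivial torus knot by successive satellite operations, whose patterns are irreducible braids on at least two strands. The tori of these operations are the JSJ tori, and up to isotopy there are no other essential tori. A pattern gives a hyperbolic piece if it is pseudo-Anosov, and a cable space if it is periodic.

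Every nontrivial knot that is the closure of a fully positive braid arises in this way. In particular, its essential tori are determined by their winding numbers.
\end{lemma}

\begin{proof}
The piece given by a pattern is its mapping torus, whose type is as stated by~\cite{Thurston}. On the boundary of a cable space facing the companion, the Seifert fibre has non-integral slope. On the other boundary, and on that of a torus knot exterior, it has integral slope. So fibres never match across a torus, and we have the JSJ decomposition. All the pieces are atoroidal, so there are no other essential tori.

For a fully positive braid, split along tubes until all the resulting braids are irreducible, and apply Theorem~\ref{Thm:Known}(1) and (4) to the outermost one. The winding number at least doubles from each torus to the next one out.
\end{proof}

Now let $\beta\in B_t$ be positive, with closure a knot. Let $\operatorname{cr}(x,y)$ be the number of crossings between the strands starting at positions $x$ and $y$. For $j\not\equiv0\pmod t$, put
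\[ \varphi(j)=\sum_{x=1}^t \operatorname{cr}(x,\pi^jx). \]
For any $x$, this is twice the linking number of the strands $x$ and $\pi^jx$ of the pure braid $\beta^t$. Hence $\varphi$ is a conjugacy invariant. It is constant if $\beta$ is periodic, since then $\beta^t$ is central.

\begin{lemma}\label{Lem:Obstruct}
Let $\beta\in B_t$ be a positive braid with closure a knot $K$, and with $k$ tubes of size $d$.
\begin{enumerate}
\item If $k\nmid j$, then $\varphi(j)=\varphi(j+k)$.
\item If $V$ is unknotted, then $\varphi(j)=2d$ whenever $k\nmid j$, and $K$ has braid index $d$.
\item If $K$ is also the closure of a fully positive braid on $r$ strands, then $d\mid r$.
\end{enumerate}
\end{lemma}

The statement on braid index is essentially \cite[Lemma~2.3]{dPHyp}.

\begin{proof}
Strands in different tubes link as the cores of those tubes do. So if $k\nmid j$, then $\varphi(j)$ is $d$ times the value at $j$ of the corresponding function for the tubular braid. This gives (1).

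Suppose $V$ is unknotted. By Theorem~\ref{Thm:Known}(1) we may take the tubular braid to be positive. Its closure has genus zero, so it has $k-1$ crossings and is conjugate to $\delta_k$. As $\delta_k^k$ is one full twist, $\varphi(j)=2d$. By~\eqref{Eqn:Pattern}, $K$ is the closure of $\beta_{\mathrm{int}}\Delta_d^{2(k-1)}$, which is conjugate to a fully positive braid. Thus its braid index is $d$.

In (3), if $V$ is unknotted then $d=r$ by (2). Otherwise $\partial V$ is an essential torus of winding number $d$, so the braid on $r$ strands has tubes of size $d$ by Theorem~\ref{Thm:Known}(3).
\end{proof}

\section{Twisting few strands}\label{Sec:Few}

In this section we deal with the case $a_n<q$. Here $p$ and $q$ may be exchanged, by \cite[Corollary~3]{BK}, so $K$ is the closure of the fully positive braid
\begin{equation}\label{Eqn:Small}
\Delta_{a_1}^{2b_1}\cdots\Delta_{a_n}^{2b_n}\,\delta_q^p\in B_q.
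\end{equation}

\begin{proposition}\label{Prop:Small}
Let $n\ge1$, $1<a_1<\dots<a_n<q$, $b_i\ge1$ and $\gcd(p,q)=1$. The braid~\eqref{Eqn:Small} is periodic if and only if $n=1$, $(a_1,b_1)=(q-1,1)$ and $p\equiv1\pmod q$. It is reducible if and only if it equals $\sigma_1^2\delta_4^{4N+1}$ for some $N$. In that case it has tubes of size $2$, with tubular braid $\sigma_1^{2N+1}$ and pattern $\sigma_1^{8N+3}$.
\end{proposition}

\begin{proof}
To find the type, we may replace $p$ by its residue $v$ modulo $q$, with $0<v<q$. Call the resulting braid $\beta$. Its permutation is $x\mapsto x-v$ on $\ZZ/q$. For $0<u<q$, the number of $x\in\ZZ/q$ with both $x$ and $x+u$ in $\{1,\dots,a\}$ is
\[ f_a(u)=\max(a-u,0)+\max(a+u-q,0). \]
Therefore $\varphi(j)=2v+2\sum_i b_if_{a_i}(u)$, where $u\equiv -jv\pmod q$. The function $f_{q-1}$ is constant. If $2\le a\le q-2$, then $f_a(1)=f_a(q-1)=a-1$, while $f_a(u)\le a-2$ for all other $u$. Thus
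\begin{equation}\label{Eqn:Max}
\text{if $a_1\le q-2$, then $\varphi(j)$ is maximal exactly when $jv\equiv\pm1\pmod q$.}
\end{equation}
Note also that if $a_n=q-1$ or $v=q-1$, then Lemma~\ref{Lem:Move} presents the closure of $\beta$ by a fully positive braid on $q-1$ strands.

Suppose $\beta$ is periodic. By~\eqref{Eqn:Max}, $n=1$ and $a_1=q-1$. Comparing exponent sums, $\beta$ is conjugate to $\delta_q^m$ with $m=v+b_1(q-2)$. The braid index of its closure is $\min(q,m)$, and it is also $q-1$. So $m=q-1$, which forces $v=b_1=1$. Conversely, $\delta_q^{q-1}=\Delta_{q-1}^2\bar\delta_q$. Reading this word backwards shows that $\delta_q\Delta_{q-1}^2$ is periodic.

Suppose $\beta$ has $k$ tubes of size $d$. Since $d$ divides $q$, it does not divide $q-1$. By Lemma~\ref{Lem:Obstruct}(3), we have $a_n\le q-2$ and $v\le q-2$. Choose $j$ with $jv\equiv1 \pmod q$; then $k\nmid j$. By Lemma~\ref{Lem:Obstruct}(1) and~\eqref{Eqn:Max}, all $d$ elements of the coset $1+k\ZZ$ in $\ZZ/q$ lie in $\{1,-1\}$. Hence $d=2$ and $1+k\equiv-1\pmod{2k}$, so $q=4$. It follows that $n=1$, $a_1=2$ and $v=1$. The closure of $\beta=\sigma_1^{2b_1+1}\sigma_2\sigma_3$ is a torus knot, so $V$ is unknotted. Lemma~\ref{Lem:Obstruct}(2) gives $2+2b_1=\varphi(1)=4$, so $b_1=1$.

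Conversely, writing $\sim$ for conjugacy,
\[ \sigma_1^2\delta_4=\sigma_1^3\sigma_2\sigma_3\sim\sigma_1\sigma_2\sigma_1^2\sigma_3=\sigma_2\sigma_1\sigma_2\sigma_1\sigma_3\sim\sigma_1\sigma_2\sigma_1\sigma_3\sigma_2=\sigma_1^{-1}\delta_4^2. \]
Thus $\sigma_1^2\delta_4^{4N+1}\sim\sigma_1^{-1}\delta_4^{2(2N+1)}$. The last assertion follows as in Lemma~\ref{Lem:Satellite}, with $\gamma=\sigma_1^{-1}$ and $A=4N+2$.
\end{proof}

\section{Twisting many strands}\label{Sec:Many}

Throughout this section, $K$ is as in Theorem~\ref{Thm:Main}, with $a_n>q$. Put $t=a_n$, and let $h$ be the number of $a_i$ below $q$. By Lemma~\ref{Lem:Move}, $K$ is the closure of the fully positive braid
\begin{equation}\label{Eqn:Large}
\beta=\gamma\,\Bigl(\prod_{i>h}\Delta_{a_i}^{2b_i}\Bigr)\,\delta_t^q\in B_t,
\qquad\text{where}\quad
\gamma=\Bigl(\prod_{i\le h}\Delta_{a_i}^{2b_i}\Bigr)\,\bar\delta_q^{\,p-t}\in B_q.
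\end{equation}
We first list the essential tori of the known satellites. The list is then used in an induction showing that there are no other satellites.

\begin{proposition}\label{Prop:Tori}
Suppose $q\mid a_i$ for all $i>h$. Up to isotopy, the essential tori in the exterior of $K$ are:
\begin{enumerate}
\item one of winding number $q$, with companion $C$ and pattern $P$;
\item one of winding number $2q$, if the T-braid of $C$ has the form $\sigma_1^2\delta_4^{4N+1}$;
\item one of winding number $2$, if the T-braid of $P$ has that form.
\end{enumerate}
For each of them, the companion and the pattern are Lorenz knots.
\end{proposition}

\begin{proof}
The area of $C$ is $A=c_n+\sum_{i>h}c_i^2b_i$, and $p'=p-t+qA>qA$. By Lemma~\ref{Lem:Satellite}, $K$ is the satellite of $C$ with pattern
\[ \gamma\Delta_q^{2A}=\Bigl(\prod_{i\le h}\Delta_{a_i}^{2b_i}\Bigr)\bar\delta_q^{\,p'}. \]
Turning the solid torus over reverses this word, giving a conjugate of the T-braid of $P$. This recovers \cite[Theorem~1.3]{dPP1}. Each of the T-braids of $C$ and $P$ is a torus braid or has the form~\eqref{Eqn:Small}. The list of tori now follows from Proposition~\ref{Prop:Small} and Lemma~\ref{Lem:JSJ}.

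In (1), both $C$ and $P$ are T-knots. In (2), the companion is $T((2,2N+1))$, and the pattern is the satellite of $T((2,8N+3))$ with pattern $P$. This torus knot has area $16N+6$, whereas $p'/q>A=16N+8$. So the pattern is a T-knot by Lemma~\ref{Lem:Satellite}.

In (3), the pattern is $T((2,8N+3))$, and the companion is the satellite of $C$ with pattern $\sigma_1^{2N+1}$. Here $4N+1=p'>4A$, so $2N+1>2A$, and Lemma~\ref{Lem:Satellite} applies again.
\end{proof}

For the induction, put $\beta_0=\beta\Delta_t^{-2b_n}$. This positive braid has the same permutation $\pi$, the same tubes and the same type as $\beta$. Its closure $K_0$ is the knot~\eqref{Eqn:K} with the entry $(a_n,a_nb_n)$ omitted. Let $a=\max(q,a_{n-1})$, or $a=q$ if $n=1$. By Lemma~\ref{Lem:Move}, $K_0$ is the closure of a fully positive braid on $a$ strands, so it has braid index $a$. For the rest of the section, $\varphi$ and $V$ refer to $\beta_0$.

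The permutation $\pi$ sends $x>q$ to $x-q$. It sends $x\le q$ to the position in $\{t-q+1,\dots,t\}$ congruent to $x+p$ modulo $q$. Its cycle therefore breaks into $q$ \emph{passes}. For $1\le\rho\le q$, the pass $\rho$ descends through the positions congruent to $\rho$ modulo $q$, ends at $\rho$, and is followed by the pass $\rho'\equiv\rho+p \pmod q$. Write
\[ t=\ell q+w,\qquad 0\le w<q. \]
The pass $\rho$ has length $\ell+1$ if $\rho\le w$, and length $\ell$ otherwise. Finally, in the factor $\delta_t^q$, two strands cross once for each of them that lies among the first $q$. So this factor contributes $2q$ to every $\varphi(j)$.

\begin{lemma}\label{Lem:Unknotted}
If $\beta_0$ has tubes for which $V$ is unknotted, then $q\mid a_i$ for all $i>h$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Obstruct}(2), the tubes have size $a$, so $t=ka$ with $k\geq2$, and $\varphi(j)=2a$ whenever $k\nmid j$. If $a=q$ we are done, so assume $a=a_{n-1}>q$.

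When $q<x\le a_i$, both $x$ and $\pi x$ take part in the twist on $a_i$ strands. Hence
\[ 2a=\varphi(1)\ge 2q+2\sum_{h<i<n}b_i(a_i-q). \]
The term $i=n-1$ is at least $a-q$, so it is the only term. It remains to show that $q$ divides $t$ and $a$.

Let $g(j)$ be the number of $x\le a$ with $\pi^jx\le a$. Then $\varphi(j)\ge2q+2g(j)$, so
\begin{equation}\label{Eqn:g}
g(j)>a-q\quad\text{implies}\quad k\mid j.
\end{equation}
Let $u_\rho$ be the number of positions at most $a$ in the pass $\rho$. These are the last $u_\rho$ positions of the pass. We have
\[ u_1\ge\dots\ge u_q\ge1,\qquad u_1-u_q\le1,\qquad \sum_\rho(u_\rho-1)=a-q. \]
Let $L$ be the length of the pass $\rho'$. The number of positions $x\le a$ in the pass $\rho$ for which $\pi^jx$ is a position at most $a$ in the pass $\rho'$ is at least
\[
\begin{cases}
\min(u_\rho,u_{\rho'}-1)=u_{\rho'}-1 & \text{if } j=L-1,\\
\min(u_\rho,u_{\rho'}) & \text{if } j=L,\\
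\min(u_\rho-1,u_{\rho'})=u_\rho-1 & \text{if } j=L+1.
\end{cases}
\]

Take $j=\ell$, which equals $L$ or $L-1$. Each pass $\rho$ contributes at least $u_{\rho'}-1$ to $g(\ell)$. When $\rho'=q$ it contributes at least $u_{\rho'}$, because then $L=\ell$ and $u_{\rho'}$ is minimal. Thus $g(\ell)>a-q$, and $k\mid\ell$ by~\eqref{Eqn:g}.

Suppose $w>0$, and take $j=\ell+1$, which equals $L$ or $L+1$. Each pass $\rho$ contributes at least $u_\rho-1$. When $\rho'=1$ it contributes at least $u_\rho$, because then $L=\ell+1$ and $u_{\rho'}$ is maximal. So $k$ also divides $\ell+1$, which is impossible. Hence $w=0$. Therefore $t=\ell q$ and $a=(\ell/k)q$.
\end{proof}

One further possibility must be excluded, namely that the exceptional torus of winding number $2$ survives a twist on $4\ell+2$ strands.

\begin{lemma}\label{Lem:Exceptional}
Suppose $q=4$, $p\equiv1\pmod4$, $h=1$ and $(a_1,b_1)=(2,1)$, and that $4\mid a_i$ for $1<i<n$. If $\beta_0$ has tubes of size $2$, then $4\mid t$.
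\end{lemma}

\begin{proof}
If not, then $t=4\ell+2$ with $\ell\ge1$, and there are $k=2\ell+1$ tubes. We work in the ring $\ZZ[z]/(z^k+1)$, which has basis $1,z,\dots,z^{k-1}$. By Lemma~\ref{Lem:Obstruct}(1), the element
\[ \Phi=\sum_{j=1}^{t-1}\varphi(j)z^j \]
is an integer. We compute it from the braid word, ignoring integers. A crossing between the strands starting at $\pi^i(1)$ and $\pi^{j}(1)$ contributes $z^{i-j}+z^{j-i}$. The factor $\delta_t^4$ contributes $8\sum_{j=1}^{t-1}z^j=-8$, which we ignore.

The passes occur in the order $1,2,3,4$, with lengths $\ell+1,\ell+1,\ell,\ell$. So the positions $1,2,3,4$ are $\pi^i(1)$ for $i=0,\ \ell+1,\ k,\ k+\ell$ respectively. For $1\le u\le\ell$, the sum of $z^i$ over the positions $\pi^i(1)\le4u$ is thus
\[ S(z)=(z^{\ell+1}-z^\ell)(1+z^{-1}+\dots+z^{1-u})=z^{\ell+1}(1-z^{-u}). \]
Up to an integer, a full twist on the first $4u$ strands contributes $2S(z)S(z^{-1})$, and hence contributes
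\begin{equation}\label{Eqn:Twist}
-2z^u+2z^{k-u}.
\end{equation}

Write $p-t=4M-1$ with $M\ge1$, so that $\gamma=\sigma_1^2\bar\delta_4^{\,4M-1}$. Compared with $M$ full twists on four strands, $\gamma$ has one more crossing between strands $1$ and $2$, one fewer between $1$ and $3$, and one fewer between $1$ and $4$. The first and third changes cancel in $\Phi$, since $k+\ell\equiv-(\ell+1)\pmod t$. The second changes $\Phi$ by an integer. So $\gamma$ contributes $M$ times~\eqref{Eqn:Twist} with $u=1$.

The remaining twists have $2\le u\le\ell$, and in all cases $k-u\ge2$. Hence the coefficient of $z$ in $\Phi$ is $-2M\ne0$, a contradiction.
\end{proof}

\begin{proposition}\label{Prop:Large}
If $a_n>q$, then $K$ is not a torus knot. If $K$ is a satellite, then $q\mid a_i$ for all $i>h$.
\end{proposition}

\begin{proof}
We use induction on $n-h$. The inductive hypothesis applies to $K_0$ whenever $a>q$.

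Suppose $K$ is a torus knot. Then $\beta_0$ is periodic, so it is conjugate to some $\delta_t^m$, and $K_0$ is a torus knot. By induction $a=q$. The braid index of $K_0$ is then $q=\min(t,m)$, so $m=q$. But $\gamma$ is a nontrivial positive braid, so $\beta_0$ has larger exponent sum than $\delta_t^q$. This is a contradiction.

Suppose $K$ is a satellite. Then $\beta_0$ has tubes of some size $d$, and $d\mid t$. If $V$ is unknotted, Lemma~\ref{Lem:Unknotted} finishes the proof. Otherwise $K_0$ has an essential torus of winding number $d$. By induction, $q\mid a_i$ for $h<i<n$. The possible values of $d$ are given by Proposition~\ref{Prop:Small} if $a=q$, and by Proposition~\ref{Prop:Tori} if $a>q$. Either $d$ is $q$ or $2q$, or else $d=2$ and the hypotheses of Lemma~\ref{Lem:Exceptional} hold. In each case $q\mid t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
If $a_n<q$, the classification follows from Proposition~\ref{Prop:Small} and Theorem~\ref{Thm:Known}(4). A knot as in (2b) has just one essential torus, by Lemma~\ref{Lem:JSJ}. Its companion $T((2,2N+1))$ and pattern $T((2,8N+3))$ are Lorenz knots. If $a_n>q$, apply Propositions~\ref{Prop:Tori} and~\ref{Prop:Large}.
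\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:TwoPieces}]
In case (2b) there are two pieces, both Seifert fibred. In case (2a) there are at most three tori, by Proposition~\ref{Prop:Tori}. There are exactly two pieces, both hyperbolic, precisely when the T-braids of $C$ and $P$ are both pseudo-Anosov. By Proposition~\ref{Prop:Small}, this fails just for the three forms listed.
\end{proof}

\section{T-knots with partial twists}\label{Sec:Partial}

In this section we prove Theorem~\ref{Thm:Partial}. The permutation is no longer governed by a rotation, so we work with triples of strands in place of pairs.

Let $\beta=\delta_{r_1}^{s_1}\cdots\delta_{r_n}^{s_n}$ be a T-braid on $t=r_n$ strands, and put $I_i=\{1,\dots,r_i\}$. Deleting strands from $\delta_r$ leaves the trivial braid if its first strand is deleted, and otherwise leaves $\delta_m$, where $m$ of the $r$ strands remain. So if we keep a set of strands of $\beta$, of which $m_i$ start in $I_i$, the resulting subbraid is
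\begin{equation}\label{Eqn:Delete}
\delta_{m_1}^{e_1}\cdots\delta_{m_n}^{e_n},\qquad e_i\ge m_i\lfloor s_i/r_i\rfloor.
\end{equation}
After dropping trivial factors and merging equal subscripts, this is again a T-braid.

\begin{definition}
A partition of $\{1,\dots,t\}$ into at least two classes is \emph{admissible} for $\beta$ if $\beta$ permutes the classes transitively, and each $I_i$ is a union of classes or lies in one class. Place the punctures in order on a circle. Two classes are \emph{linked} if their convex hulls meet, and the partition is \emph{noncrossing} if no two classes are linked.
\end{definition}

When $\beta$ closes to a knot, its invariant partitions are the partitions into orbits of $\pi^k$ for $k\mid t$. So the criterion of Theorem~\ref{Thm:Partial} asks for an admissible partition whose classes are not single points.

\begin{lemma}\label{Lem:Three}
Let $\omega\in B_3$ be a pure braid written as a product of factors $\delta_3$ and factors $\sigma_1^m$ with $m\ge4$, with at least one of the latter. Then $\omega$ is not central. If it preserves a curve enclosing two punctures, then every factor $\sigma_1^m$ twists the strands starting at those two punctures.
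\end{lemma}

\begin{proof}
Work modulo the centre, which is generated by $\delta_3^3$. Regard $\omega$ as a cyclic word, cancel each $\delta_3^3$, and merge adjacent powers of $\sigma_1$. Suppose some $\delta_3$ or $\delta_3^2$ remains. Modulo the centre,
\[ \delta_3^2\sigma_1=\sigma_2^{-1}\qquad\text{and}\qquad\sigma_1\delta_3\sigma_1^2=\sigma_2^{-1}. \]
Making these substitutions uses at most three letters from each power of $\sigma_1$. The result is a positive word in $\sigma_1$ and $\sigma_2^{-1}$ containing both. Such a braid is pseudo-Anosov, as its image in $\mathrm{SL}_2(\ZZ)$ has trace greater than $2$, so it preserves no essential curve.

Otherwise all the factors $\sigma_1^m$ twist the same pair of strands. Modulo the centre, $\omega$ is then a positive power of a half twist on that pair. Its only invariant essential curve encloses the pair.
\end{proof}

\begin{lemma}\label{Lem:Admissible}
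Let $\beta$ be as in Theorem~\ref{Thm:Partial}. Then $\beta$ is not periodic, and any family of tubes partitions the punctures admissibly.
\end{lemma}

\begin{proof}
By~\eqref{Eqn:Delete}, each three-strand subbraid of $\beta$ has the form $\sigma_1^m\delta_3^e$. Here $m\ge4$ if some $I_i$ contains exactly two of the three starting positions, and $m=0$ otherwise. Each three-strand subbraid of $\beta^t$ is a product of $t$ such braids. For the positions $1,2,t$, Lemma~\ref{Lem:Three} shows that this subbraid is not central. So $\beta$ is not periodic.

Suppose some $I_i$ is neither a union of tubes nor contained in one. Then there are $x\in I_i$ and $x'\notin I_i$ in the same tube, and $y\in I_i$ in another. The subbraid of $\beta^t$ on $x,x',y$ preserves the boundary of the first tube, which encloses $x$ and $x'$. But it begins by twisting $x$ and $y$, contradicting Lemma~\ref{Lem:Three}.
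\end{proof}

We next compare admissible partitions with noncrossing ones. The basic case is the following.

\begin{lemma}\label{Lem:Rotation}
Let $1\le r<t$, let $\tau\in B_r$ be positive, and suppose $\omega=\tau\delta_t^s$ closes to a knot. Suppose $\omega$ permutes a partition with at least two classes, one of which contains $\{1,\dots,r\}$. Then $\gcd(s,t)=r$. If the partition comes from tubes, its classes are intervals of length $r$.
\end{lemma}

\begin{proof}
Let $g=\gcd(s,t)$. If $g>r$, the multiples of $g$ form a proper invariant set of punctures, which is impossible for a knot. Since $\tau$ preserves each class, rotation by $s$ permutes the classes transitively, and hence so does rotation by $g$. If $g<r$, the latter rotation would fix the class containing $1$ and $1+g$. So $g=r$.

Now suppose the classes come from tubes of size $d$, so that $d\ge r$. Let $v$ be the residue of $s$ modulo $t$; then $r\le v<t$. By Lemma~\ref{Lem:Move}, the closure of $\tau\delta_t^v$ is the closure of a fully positive braid on $v$ strands. Lemma~\ref{Lem:Obstruct}(3) gives $d\mid v$. As $d\mid t$, we get $d\mid r$, so $d=r$. The classes are $\{1,\dots,r\}$ and its rotations.
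\end{proof}

\begin{lemma}\label{Lem:Noncrossing}
Let $\beta$ be a T-braid with $n\ge2$ that closes to a knot, and let $\mathcal B$ be an admissible partition with classes of size $d\ge2$. Then $\beta$ has a noncrossing admissible partition with classes of size at least $2$. If $\mathcal B$ comes from tubes, then $\mathcal B$ itself is noncrossing.
\end{lemma}

\begin{proof}
Follow the partition through the factors $\delta_r$ of $\beta$. At each factor, the first $r$ positions lie in one class or form a union of classes. In the first case the partition of the positions is unchanged. In the second, the classes inside are rotated and those outside are fixed, and no class inside is linked with one outside, before or after. Thus $\beta$ preserves the relation of being linked.

Merge classes that are joined by a chain of linked classes. The resulting partition $\mathcal C$ is invariant and noncrossing. If $I_i$ is a union of classes of $\mathcal B$, it is also a union of classes of $\mathcal C$, because it is an interval. If this happens for some $i<n$, then $\mathcal C$ has at least two classes and is admissible. If not, then $I_{n-1}$ lies in one class of $\mathcal B$. Lemma~\ref{Lem:Rotation} gives $r_{n-1}=\gcd(s_n,t)$, so the partition into intervals of length $r_{n-1}$ is admissible. This proves the first claim.

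Now let $\mathcal B$ come from tubes, and suppose the classes of $\mathcal C$ have size $d'>d$. Let $\omega$ be the subbraid of $\beta^{t/d'}$ on the class of $\mathcal C$ containing $1$. It closes to a knot and has tubes of size $d$. By~\eqref{Eqn:Delete}, $\omega=\tau\delta_{d'}^s$, where $\tau$ is the product of those factors $\delta_{r_i}^{s_i}$ for which $I_i$ lies in one tube. By Lemma~\ref{Lem:Rotation}, with $r=1$ if there are no such factors, the tubes of $\omega$ are pairwise unlinked. This contradicts the definition of $\mathcal C$. Hence $\mathcal B=\mathcal C$.
\end{proof}

\begin{lemma}\label{Lem:Core}
Suppose a T-braid, not necessarily closing to a knot, has a noncrossing admissible partition. Then it permutes disc neighbourhoods of the convex hulls of the classes. The core of the solid torus swept out by these discs is the closure of a T-braid.
\end{lemma}

\begin{proof}
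With the punctures on a circle, as in~\cite{BKL}, $\delta_r$ is supported near the convex hull of the first $r$ punctures, and rotates that polygon by one step. If the polygon lies in the hull of one class, each disc is preserved. If its vertices form a union of classes, the hulls of these are carried to the hulls of their images, and the other hulls are untouched. This proves the first claim.

We prove the second by induction on the size $d$ of the classes. It is clear for $d=1$, so let $d\geq 2$. Delete every factor supported in a single disc. This does not change the core, and now each $I_i$ is a union of classes. If the closure has several components, keep only one. By transitivity it meets every class in the same number $d'$ of punctures, with $0<d'<d$. By~\eqref{Eqn:Delete} it is a closed T-braid, and the induced partition is noncrossing and admissible. Its discs lie inside the old ones, so the core is the same, and induction applies.

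Suppose instead that the closure is a knot. We claim that $1$ and $r_1$ lie in the same class. Let $Z$ be the set of $x\in\ZZ/t$ lying in the same class as $x+1$. It is nonempty because the partition is noncrossing, and it is proper because there are at least two classes. The cyclic order of the strands at the end of the braid is obtained from the cyclic order on $I_1$ by inserting the intervals $I_2\setminus I_1,\ I_3\setminus I_2,\dots$ in turn, each into a single gap. Every class lies in $I_1$ or in one of these intervals. So if $y$ immediately follows $x$ in the final order and lies in the same class, then $y=x+1$ or $(x,y)=(r_1,1)$. If the claim failed, we would have $\pi^{-1}Z\subset Z$, which is impossible for a $t$-cycle.

Replace the first factor $\delta_{r_1}$ by $\delta_{r_1-1}=\delta_{r_1}\sigma_{r_1-1}^{-1}$. The inserted half twist exchanges the strands starting at $1$ and $r_1$. By the claim it is supported in a disc, so the core is unchanged. The new closure has two components, one through the starting position $1$ and the other through $r_1$. Keep the second. The factor $\delta_{r_1-1}$ then disappears, because its first strand is deleted. What remains is a T-braid with a noncrossing admissible partition, smaller classes, and the same core. Induction completes the proof.
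\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Partial}]
The T-braid $\beta$ of $K$ is fully positive, and it is not periodic by Lemma~\ref{Lem:Admissible}. If it is reducible, the same lemma gives the stated criterion. If the criterion holds, $\beta$ is reducible by Lemmas~\ref{Lem:Noncrossing} and~\ref{Lem:Core}. The classification follows from Theorem~\ref{Thm:Known}(4).

Now take any essential torus in the exterior of $K$. It comes from tubes of some size $d$, whose partition is admissible and noncrossing by Lemmas~\ref{Lem:Admissible} and~\ref{Lem:Noncrossing}. The convex hulls of its classes also form tubes of size $d$. These give an essential torus, since their core is knotted by Theorem~\ref{Thm:Known}(1) and (2). By Lemma~\ref{Lem:JSJ} the two tori are isotopic. So the companion is a T-knot, by Lemma~\ref{Lem:Core}.

For the pattern, use~\eqref{Eqn:Pattern} with the tube containing $1$. The sets $I_i$ with $r_i\le d$ lie in this tube, and the others are unions of tubes. Hence~\eqref{Eqn:Delete} gives
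\[ \beta_{\mathrm{int}}=\Bigl(\prod_{r_i\le d}\delta_{r_i}^{s_i}\Bigr)\delta_d^{\,s} \]
for some $s\ge0$. The exponent sum $e$ of the tubular braid is positive, so $\beta_{\mathrm{int}}\Delta_d^{2e}$ is a T-braid.
\end{proof}

\begin{example}\label{Ex}
For $T((4,10),(6,9))$, the permutation $\pi$ is the cycle $(1\,6\,3\,4\,5\,2)$. The orbits of $\pi^3$ are $\{1,4\}$, $\{2,3\}$ and $\{5,6\}$, and $\{1,2,3,4\}$ is a union of two of them. So this knot is a satellite of winding number $2$, although its last parameter is odd.

The knot $T((2,2),(4,5))$ fails the criterion of Theorem~\ref{Thm:Partial}, since the orbits of $\pi^2$ are $\{1,3\}$ and $\{2,4\}$. It is nevertheless a satellite, by Proposition~\ref{Prop:Small}. Thus the hypothesis $s_i\ge2r_i$ cannot be weakened to $s_i\ge r_i$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BGN} D.~Benardete, M.~Guti\'errez and Z.~Nitecki, \emph{Braids and the Nielsen--Thurston classification}, J. Knot Theory Ramifications \textbf{4} (1995), 549--618.

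\bibitem{BKL} J.~Birman, K.~H.~Ko and S.~J.~Lee, \emph{A new approach to the word and conjugacy problems in the braid groups}, Adv. Math. \textbf{139} (1998), 322--353.

\bibitem{BK} J.~Birman and I.~Kofman, \emph{A new twist on Lorenz links}, J. Topol. \textbf{2} (2009), 227--248.

\bibitem{BW} J.~Birman and R.~F.~Williams, \emph{Knotted periodic orbits in dynamical systems I: Lorenz's equations}, Topology \textbf{22} (1983), 47--82.

\bibitem{dPHyp} T.~de Paiva, \emph{Hyperbolic knots given by positive braids with at least two full twists}, Proc. Amer. Math. Soc. \textbf{150} (2022); arXiv:2110.09873.

\bibitem{dPUnexpected} T.~de Paiva, \emph{Unexpected essential surfaces among exteriors of twisted torus knots}, Algebr. Geom. Topol. \textbf{22} (2022); arXiv:2012.09599.

\bibitem{dPTorus} T.~de Paiva, \emph{Torus Lorenz links obtained by full twists along torus links}, Proc. Amer. Math. Soc. \textbf{151} (2023); arXiv:2203.10935.

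\bibitem{dPV} T.~de Paiva, \emph{Lorenz links, T-links, minimal braids, positive braids with a full twist, and geometric types}, arXiv:2409.14824v2 (2026).

\bibitem{dPP1} T.~de Paiva and J.~S.~Purcell, \emph{Satellites and Lorenz knots}, Int. Math. Res. Not. IMRN (2023); arXiv:2103.09500.

\bibitem{dPP2} T.~de Paiva and J.~S.~Purcell, \emph{Hyperbolic and satellite Lorenz links obtained by twisting}, Michigan Math. J.; arXiv:2301.01934.

\bibitem{FW} J.~Franks and R.~F.~Williams, \emph{Braids and the Jones polynomial}, Trans. Amer. Math. Soc. \textbf{303} (1987), 97--108.

\bibitem{Ito} T.~Ito, \emph{Satellite fully positive braid links are braided satellites of fully positive braid links}, J. Topol. Anal. (2025); arXiv:2402.01129.

\bibitem{IK} T.~Ito and K.~Kawamuro, \emph{Essential open book foliations and fractional Dehn twist coefficient}, Geom. Dedicata \textbf{187} (2017), 17--67.

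\bibitem{LeeSat} S.~Lee, \emph{Satellite knots obtained by twisting torus knots: hyperbolicity of twisted torus knots}, Int. Math. Res. Not. IMRN (2018), 785--815.

\bibitem{LeeTorus} S.~Lee, \emph{Positively twisted torus knots which are torus knots}, J. Knot Theory Ramifications \textbf{28} (2019), 1950023.

\bibitem{Thurston} W.~P.~Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982), 357--381.

\end{thebibliography}

\end{document}
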